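\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}

\title{Self-sustained oscillations in the delayed noisy integrate-and-fire model: existence, stability and asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nonlinear noisy leaky integrate-and-fire equation with synaptic delay, which Brunel and Hakim introduced to explain collective rhythms in networks of inhibitory neurons. Time-periodic solutions have long been observed numerically, and their existence has been an open problem. We prove that, for every positive delay and every sufficiently strong inhibition, there is an exponentially stable periodic solution. It attracts every solution whose averaged activity does not eventually stay below a fixed multiple of the stationary firing rate. We show that it is close to a moving Gaussian, and we expand its period up to an error that tends to zero. The proof resembles a method developed for concentration in selection-mutation models: we couple the equation with an ODE for the peak of the density, and we evaluate the nonlocal term by Laplace's method.
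\end{abstract}
\noindent\textbf{AMS Class. No:} 35B10, 35B25, 35C20, 35Q84, 92B20.
\tableofcontents

\section{Introduction}

\subsection{Model and main question}
We study the nonlinear noisy leaky integrate-and-fire (NNLIF) equation
\begin{equation}\label{eq}
\p_t p-\p_v\big[(v+BN(t-d))\,p\big]-\p_{vv}p=N(t)\,\delta_{V_R},\qquad t>0,\ v<V_F,
\end{equation}
whose nonlinearity comes from the boundary flux
\begin{equation}\label{bc}
N(t)=-\p_vp(t,V_F),\qquad p(t,V_F)=0 .
\end{equation}
Here $V_R<V_F$, $d>0$ and $B>0$. The question is whether \eqref{eq}--\eqref{bc} has nonconstant time-periodic solutions, and whether they describe the large time behavior. We answer it for every $d>0$ and large $B$.

\subsection{Motivation and the state of the art}
The function $p(t,\cdot)$ is the distribution of membrane potentials in a large network of neurons. A neuron fires when its potential reaches $V_F$, and is then reset to $V_R$. The firing rate $N$ inhibits all neurons after a delay $d$. The connectivity parameter, usually called $b$, is $-B$. An affine change of $v$ reduces any constant diffusion coefficient and any constant external current to the form \eqref{eq}. Brunel and Hakim \cite{BH} proposed this model and predicted, by a formal bifurcation analysis, oscillations in which few neurons fire during each cycle. See also \cite{Br} and the simulations in \cite{CS}.

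The rigorous theory mostly concerns well-posedness and steady states. In the inhibitory case there is exactly one steady state \cite{CCP}. Classical solutions are constructed in \cite{CGGS,CRSS}, and convergence to equilibrium for weak connectivity is studied in \cite{CPSS,CRSS}. C\'aceres, Ca\~nizo and Ramos-Lora give a stability criterion for steady states at any connectivity \cite{CCR2}. For large delays they relate the oscillations to a $2$-cycle of a scalar map, with numerical support \cite{CCR1}. We refer to \cite{CR} for a survey. Periodic solutions are known for other neuron models, in which spikes occur at a prescribed rate and there is no diffusion \cite{PPS,CTV}.

The closest work is that of Ikeda, Roux, Salort and Smets \cite{IRSS}. For $B\to\infty$ they formally approximate $p$ by a Gaussian whose center solves a delay differential equation. They prove that this reduced equation has a periodic solution, and they obtain a partial asymptotic result on the approximation. The existence of a periodic solution of \eqref{eq}--\eqref{bc} is left open there and, to our knowledge, has remained open.

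Our method resembles that of Guinet, Mirrahimi and Roquejoffre \cite{GMR}, who build on \cite{LMP,MR}. They consider densities $e^{u_\varepsilon/\varepsilon}$ with $u_\varepsilon$ uniformly concave. They write the problem as a system made of a PDE and an ODE for the maximum point, and they evaluate the nonlocal term by Laplace's method. A first, rough evaluation gives error estimates for the system, and a finer one gives the expansion. Here the analogue of $\varepsilon$ is of order $1/\log B$, with the Gaussian wave of \cite{IRSS} as leading term. Two difficulties are new. The nonlocal term is determined by the tail of the density, not by its peak, and the estimates must hold for all times. We treat the first with exponential test functions and Pickands' version of Laplace's method \cite{Pic,Pit}. For the second we show that a return map is a contraction, as Walther \cite{Wa} did for scalar equations with steep delayed feedback.

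\subsection{Assumptions}
\begin{itemize}
\item \textbf{Assumptions on the parameters.} The numbers $V_R<V_F$ and $d>0$ are arbitrary and fixed. The parameter $B$ is large.
\item \textbf{Assumptions on $p(0,\cdot)=p^0$.} It is a continuous probability density, of class $C^1$ on $(-\infty,V_R]$ and on $[V_R,V_F]$. It vanishes at $V_F$, and $p^0,\p_vp^0\to0$ at $-\infty$. For some $\alpha>0$,
\[
\int e^{\alpha v^2}p^0(v)\dd v<\infty .
\]
\item \textbf{Assumptions on the history.} On $[-d,0]$ we prescribe $N=N^0$, a continuous nonnegative function with $N^0(0)=-\p_vp^0(V_F)$.
\end{itemize}

\subsection{Notations}
\begin{itemize}
\item The constants $C,c>0$ depend only on $V_R,V_F,d$. The constants $C_B$ may also depend on $B$. The symbols $o(1)$ and $\sim$ refer to $B\to\infty$.
\item We set $\Delta=V_F-V_R$, $\Sigma=[V_F-\Delta/2,V_F]$ and $\kappa=e^{-2d}$.
\item The standard Gaussian density is $\phi$, and $\overline\Phi(x)=\int_x^\infty\phi$. We define $L>0$ and $A$ by
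\[
2B\phi(L)=1,\qquad A=\exp(L^{3/2}).
\]
Thus $\log B=L^2/2+O(1)$ and $A^C=B^{o(1)}$.
\item We extend $p$ by $0$ for $v>V_F$, and we write
\[
I(t)=BN(t-d),\qquad M(t)=\int_0^tN(s)\dd s,\qquad \|f\|=\int_\R|f(x)|e^{x^2/4}\dd x .
\]
\end{itemize}

\subsection{Previous results}
The problem is linear on each time interval of length $d$, and it is globally well posed.

\begin{theorem}[\cite{CRSS}]
Under the above assumptions, \eqref{eq}--\eqref{bc} has a unique global classical solution. The function $p(t,\cdot)$ is a probability density, and $N$ is continuous and nonnegative.
\end{theorem}

We also use classical boundary estimates. After rescaling to unit size, they follow from the local maximum principle, the $W^{2,1}_p$ estimates and the Schauder estimates.

\begin{proposition}[{\cite[Ch.~IV]{LSU}, \cite[Ch.~IV, VII]{Li}}]\label{reg}
Let $\Lambda\ge1$, $|I|\le\Lambda$, $0<r\le\min(1,\Delta/2)/\Lambda$ and $Q_r=(t-r^2,t]\times(V_F-r,V_F)$. Suppose that
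\[
\p_sf-\p_{vv}f-(v+I(s))\p_vf-f=F\ \text{ in }Q_r,\qquad f(\cdot,V_F)=0 .
\]
Then
\[
\sup_{Q_{r/2}}|\p_vf|\le C\Big(r^{-2}\sup_{t-r^2<s\le t}\int_{V_F-r}^{V_F}|f(s,v)|\dd v+r\sup_{Q_r}|F|\Big).
\]
If $F=0$, the right-hand side also bounds $\p_vf(\cdot,V_F)$ on $[t-r^2/4,t]$ in $C^{1/4}$. It bounds it in $C^{3/4}$ if $I\in C^{1/4}$, and in $C^{5/4}$ if $I\in C^{3/4}$. In these H\"older bounds the constant depends on $r$ and on the corresponding norm of $I$.
\end{proposition}

\subsection{Main results}
Our first theorem gives the periodic solution and its stability.

\begin{theorem}\label{th1}
There is $B_0=B_0(V_R,V_F,d)$ such that, for $B\ge B_0$, problem \eqref{eq}--\eqref{bc} has a classical nonconstant periodic solution $(p_B,N_B)$, with minimal period $T_B$. For a suitable choice of its time origin, it is stable in the following sense. If a solution $(p,N)$ satisfies
\[
\omega:=\int|p(0,v)-p_B(0,v)|\,e^{(v+L^2)^2/4}\dd v+B\sup_{[-d,1]}|N-N_B|\le\frac1{2B},
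\]
then there is $\theta$ with $|\theta|\le C_B\,\omega$ such that, for all $t\ge0$,
\begin{equation}\label{conv}
\|p(t)-p_B(t-\theta)\|_{L^1}+|N(t)-N_B(t-\theta)|\le C_B\,\omega\,e^{-t/2}.
\end{equation}
\end{theorem}

The second theorem describes the basin of attraction.

\begin{theorem}\label{th2}
There is $K=K(V_R,V_F,d)$ such that, for $B\ge B_0$, every solution satisfies one of the following.
\begin{itemize}
\item[(a)] For some $\theta\in\R$, the left-hand side of \eqref{conv} is $O(e^{-t/2})$ as $t\to\infty$.
\item[(b)] $\displaystyle\limsup_{t\to\infty}\int_t^{t+1}N(s)\dd s\le K L/B$.
\end{itemize}
Moreover, for every fixed initial datum $(p^0,N^0)$, alternative (a) holds for all large enough $B$.
\end{theorem}

The third theorem gives the expansions. Let $W$ be a two-sided standard Brownian motion, and set
\begin{equation}\label{H}
\ell=V_F+e^{-d}(L-V_F),\qquad
\mathcal H=\EE\exp\Big(\sup_{s\in\R}\big[\sqrt2\,W_s-|s|+s-e^{-d}\exp(e^{2d}s)\big]\Big).
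\end{equation}

\begin{theorem}\label{th3}
The constant $\mathcal H$ is finite. Let $z_B$ be the periodic solution of $z'+z=BN_B(t-d)$. As $B\to\infty$,
\begin{align}
&m_B:=\int_0^{T_B}N_B\sim\mathcal H\,\frac{\phi(\ell)}{\ell},\label{mass}\\
&\sup_t\big\|p_B(t)-\phi(\cdot+z_B(t))\big\|_{L^1(\R)}\le(2+o(1))\,m_B,\label{gauss}\\
&T_B=\frac{L^2-\ell^2}{2}-2\log L+3d+\log\frac{\mathcal H}{2}+o(1).\label{period}
\end{align}
In particular $T_B\sim(1-e^{-2d})\log B$ and $m_B=B^{-e^{-2d}+o(1)}$.
\end{theorem}

\begin{remark}
The number $m_B$ is the mean number of spikes per neuron and per cycle. It tends to $0$, which agrees with the sparse firing described in \cite{BH}. Alternative (b) cannot be removed, since it contains the steady state, whose firing rate is equivalent to $L/B$ by the explicit formula in \cite{CCP}. We do not classify the solutions in (b), and we make no claim for moderate values of $B$.
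\end{remark}

Section~\ref{s2} introduces the ODE--PDE formulation and the basic estimates. In Section~\ref{s3} we approximate $N$ during one cycle, and in Section~\ref{s4} we estimate the difference between two cycles. Theorems~\ref{th1} and~\ref{th2} are proved in Section~\ref{s5}, and Theorem~\ref{th3} in Section~\ref{s6}. The appendix contains the sharp form of Laplace's method that we use.

\section{First features of $p$ and $N$}\label{s2}

\subsection{The ODE--PDE formulation}
Given a solution and a number $z(0)\ge0$, which we are free to choose, we set
\begin{equation}\label{ode}
z'+z=I(t),\qquad y(t)=V_F+z(t),\qquad q(t,x)=p(t,x-z(t)).
\end{equation}
The point $-z(t)$ will be the approximate position of the peak of $p$, and $y(t)$ its distance to the threshold. We have $z\ge0$ and $z'\ge-z$. In the sense of distributions on $\R$,
\[
\p_tq=\p_x(xq)+\p_{xx}q+N(t)\big(\delta_{y(t)-\Delta}-\delta_{y(t)}\big).
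\]
Let $P_\tau$ be the Ornstein--Uhlenbeck semigroup, so that $P_\tau\delta_y$ is the Gaussian density with mean $e^{-\tau}y$ and variance $\sigma_\tau^2=1-e^{-2\tau}$. Duhamel's formula reads
\begin{equation}\label{duh}
q(t)=P_tq(0)+\int_0^tN(s)\,G_{t-s}(y(s))\dd s,\qquad G_\tau(y)=P_\tau(\delta_{y-\Delta}-\delta_y).
\end{equation}

\begin{lemma}\label{mehler}
For $\tau>0$ and $y\in\R$,
\begin{equation}\label{m1}
\|P_\tau\delta_y\|\le\sqrt2\exp\Big(\frac{y^2}{2+2e^{2\tau}}\Big),\qquad
\|\p_yP_\tau\delta_y\|\le C\sigma_\tau^{-1}(1+|y|)e^{y^2/4}.
\end{equation}
For $\tau\ge1$,
\begin{gather}
\|\p_yP_\tau\delta_y\|+\|\p_\tau P_\tau\delta_y\|+\|P_\tau\delta_y-\phi\|\le Ce^{-\tau}(1+|y|)\exp(e^{-2\tau}y^2),\label{m2}\\
\textstyle\|\p_\tau P_\tau f\|+\big\|P_\tau f-\phi\int f\big\|\le Ce^{-\tau}\|f\|.\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mu=e^{-\tau}y$. Completing the square gives the first bound and, for $j=1,2$,
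\[
\|\p_x^jP_\tau\delta_y\|\le C\sigma_\tau^{-j}(1+|\mu|)^j\exp\big(y^2/(2+2e^{2\tau})\big).
\]
On $P_\tau\delta_y$ we have $\p_y=-e^{-\tau}\p_x$ and $\p_\tau=\mu\p_x+e^{-2\tau}\p_{xx}$. This gives the bounds on the derivatives. Integrating in $\tau$ gives the bound on $P_\tau\delta_y-\phi$. Finally \eqref{m3} follows from \eqref{m2} because $e^{-2}<1/4$.
\end{proof}

\subsection{Bounds that are uniform in $B$}

\begin{lemma}\label{apriori}
We have $M(t+1)-M(t)\le C$ for all $t\ge0$. There is $R=R(V_R,V_F)\ge2$ with the following property. For every initial datum there is a time $t_*$, independent of $B$, such that, with $z(0)=0$,
\[
\|q(t)\|\le R\quad\text{and}\quad N(t)\le R\qquad\text{for }t\ge t_* .
\]
\end{lemma}

\begin{proof}
\textbf{(i) The bound on $M$.} Since $I\ge0$ and $(1-v)e^v\le1$, we have
\[
\frac{\mathrm d}{\mathrm dt}\int e^vp\le1-(e^{V_F}-e^{V_R})N .
\]
We integrate and use $0\le\int e^vp\le e^{V_F}$.

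\textbf{(ii) The bound on $q$.} Write $e^{x^2/4}\le e^{x_+^2/4}+e^{x_-^2/4}$. The first weight is nondecreasing, so $\int e^{x_+^2/4}G_\tau(y)\le0$. For $y'\ge V_R$ we have $|\p_{y'}\int e^{x_-^2/4}P_\tau\delta_{y'}|\le Ce^{-\tau}$. Hence \eqref{duh} and (i) give $\|q(t)\|\le2\|P_tp^0\|+C$. By \eqref{m1} and dominated convergence, $\|P_tp^0\|\le2$ for large $t$.

\textbf{(iii) The bound on $N$.} We use \eqref{duh} from time $(t-1)_+$ and drop the negative terms. In the variable $v$, the Gaussian issued from $V_R$ has mean at most $e^{-\tau}V_R$ after a time $\tau$. It is therefore bounded on $\Sigma$, uniformly in $\tau\le1$. With (i), this gives $p\le C$ on $\Sigma$ for $t\ge1$, and $p\le C+e\|p^0\|_\infty$ on $\Sigma$ for $t\le1$.

Let $k=1+\max_\Sigma|v|$ and $\psi=1-e^{k(v-V_F)}$. For every $I\ge0$ we have $\psi''+(v+I)\psi'\le-c$ on $\Sigma$. We compare $p$, which solves $\p_tp-\p_{vv}p-(v+I)\p_vp=p$ in $\Sigma$, with $(C_1+C_2e^{-ct/2})\psi$. The latter is a supersolution if $C_1=C_1(V_R,V_F)$ and $C_2=C_2(p^0)$ are large. Thus $N(t)\le k(C_1+C_2e^{-ct/2})$.
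\end{proof}

\subsection{Rough Laplace estimates for the firing rate}
The next lemma shows that $N$ behaves like $e^{-z^2/2}$, and that the same factor multiplies the perturbations of $N$.

\begin{lemma}\label{lap}
Consider two solutions, possibly equal, with $z(0)=\tilde z(0)$ and $\|q(0)\|,\|\tilde q(0)\|\le R$. Let $t\ge1$, $1\le\lambda\le\min(z(t),\tilde z(t))$ and $\Lambda\ge\lambda+\sup_{[0,t]}\max(I,\tilde I)$. Set
\[
E=\exp\Big(-\frac{\lambda^2}{2}(1-e^{-2t})\Big),\qquad D=\|q(0)-\tilde q(0)\|+\sup_{[0,t]}|I-\tilde I| .
\]
Then
\begin{gather}
N(t)+\int_\Sigma p(t)\le\Lambda^2e^{C\lambda}E,\qquad |N(t)-\tilde N(t)|\le\Lambda^3e^{2t+C\lambda}E\,D,\label{up}\\
\|p(t)-\tilde p(t)\|_{L^1}\le C(1+t)^2D,\label{L1}\\
M(t)\ge\int_{y(t)}^\infty P_tq(0)\ge\frac12\,\overline\Phi\Big(\frac{y(t)+C}{\sigma_t}\Big).\label{low}
\end{gather}
The last two lines hold for all $t>0$.
\end{lemma}

\begin{proof}
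\textbf{(i) An exponential test function.} For $s\le t$ let $\lambda_s=\lambda e^{s-t}$ and $U(s,x)=\exp(\lambda_sx-\lambda_s^2/2)$. This function increases with $x$ and solves $\p_sU-x\p_xU+\p_{xx}U=0$. Moreover $U(0,x)\le e^{\lambda_0^2/2}e^{x^2/4}$. Hence
\begin{equation}\label{cher}
\int q(s)U(s)+\int_0^sN(s')\big(1-e^{-\lambda_{s'}\Delta}\big)U(s',y(s'))\dd s'=\int q(0)U(0)\le Re^{\lambda_0^2/2}.
\end{equation}
Let $r=\min(1,\Delta/2)/\Lambda$. For $t-r^2\le s\le t$ we have $z(s)\ge\lambda-1$ and $\lambda-1\le\lambda_s\le\lambda$. So
\begin{equation}\label{Ulow}
U(s,v+z(s))\ge e^{\lambda^2/2-C\lambda}\qquad\text{for }v\in\Sigma ,
\end{equation}
and the same holds with $\tilde z$. Thus $\int_\Sigma p(s)\le e^{C\lambda}E$ for these $s$. Proposition~\ref{reg} gives $|\p_vp|\le\Lambda^2e^{C\lambda}E$ on $Q_{r/2}$. This proves the first bound in \eqref{up}.

\textbf{(ii) A weighted bound on $\p_xq$.} A Gaussian computation gives
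\[
\int|\p_xP_\tau\delta_y|\,U(s+\tau)\le(\sigma_\tau^{-1}+\lambda)\,U(s,y)\qquad\text{for }s+\tau\le t .
\]
Since $1-e^{-\lambda_s\Delta}\ge ce^{-t}$, \eqref{duh} and \eqref{cher} yield
\begin{equation}\label{BV}
\int_0^t\!\!\int|\p_xq|\,U\dd x\dd s\le C\lambda e^{2t}e^{\lambda_0^2/2}.
\end{equation}

\textbf{(iii) The difference of two solutions.} Let $f=p-\tilde p$. The outgoing flux of $|f|$ at $V_F$ is $|N-\tilde N|$. Kato's inequality therefore gives, on $\R$,
\[
\p_s|f|-\p_v\big[(v+I)|f|\big]-\p_{vv}|f|\le|N-\tilde N|(\delta_{V_R}-\delta_{V_F})+|I-\tilde I|\,|\p_v\tilde p| .
\]
The same holds with the two solutions exchanged. Let $\underline z=\min(z,\tilde z)$. At almost every time, $\underline z'+\underline z$ equals $I$ or $\tilde I$, and we test the corresponding inequality with $U(s,v+\underline z(s))$. Since $U$ is increasing, the Dirac masses contribute a nonpositive term, and \eqref{BV} applies to the source term. We get
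\[
\int|f(s,v)|\,U(s,v+\underline z(s))\dd v\le C\lambda e^{2t}e^{\lambda_0^2/2}D\qquad\text{for }s\le t .
\]
We now use \eqref{Ulow} and Proposition~\ref{reg} on $Q_{r/2}$, with $F=(I-\tilde I)\p_v\tilde p$ bounded by (i). This proves the second bound in \eqref{up}. Testing with $1$ instead of $U$ gives \eqref{L1}, because \eqref{duh} implies $\int_0^t\|\p_x\tilde q\|_{L^1}\le C(1+t)(1+\tilde M(t))$.

\textbf{(iv) The lower bound.} We integrate \eqref{duh} over $x>y(t)$, where $q(t)=0$. This gives the first inequality in \eqref{low}. The second holds because half of the mass of $q(0)$ lies in $\{x\ge-C\}$.
\end{proof}

Since $(1-e^{-2})/2>0.43$, the choice $\lambda=z(t)$ gives, for large $B$ and $\|q(0)\|\le R$,
\begin{equation}\label{silent}
N(t)+\int_\Sigma p(t)\le e^{-2z(t)^2/5}\quad\text{if } t\ge1,\ \ z(t)\ge e^{-5}L^2\ \text{ and }\ I\le RB\text{ on }[0,t].
\end{equation}

\section{An approximation of $N$ during one cycle}\label{s3}

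Let $\gamma=(1-e^{-d})/2$. We say that a solution, together with its function $z$, is \emph{prepared at time $0$} if
\begin{equation}\label{prep}
z(0)=L^2,\qquad\|q(0)-\phi\|\le B^{-\gamma},\qquad N\le B^{-2}\ \text{ on }[-d,1].
\end{equation}
The definition at other times is obtained by translation. We introduce
\[
t_0=\log\frac{L^2}{L-V_F},\qquad h=L^{-1/2},\qquad t_1=t_0+d+h,\qquad n(t)=B^{-\min(2,\,e^{-2(t-t_0)})}.
\]
The function $n$ is nondecreasing, and
\begin{equation}\label{nn}
e^{t_0}\sim L,\qquad Bn(t_0\pm h)=A^{\pm1+o(1)},\qquad n(t_0+d\pm h)=A^{O(1)}B^{-\kappa}.
\end{equation}

The cycle runs as follows. The peak first moves freely towards the threshold, and $BN$ becomes large at time $t_0$. Because of the delay, the peak continues until time $t_0+d$, when $N$ has grown to about $B^{-\kappa}$. The resulting inhibition throws it to a distance of about $B^{1-\kappa}$. Almost no neuron fires during its return, and $q$ relaxes to $\phi$.

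\begin{proposition}\label{cycle}
Let $B$ be large and let the solution be prepared at time $0$. There is $T=(1-\kappa)\log B+O(L^{3/2})$ with the following properties.
\begin{itemize}
\item[(a)] $I\le A^{-1/2}$ on $[0,t_1-2h]$, $I\le A^2$ on $[0,t_1]$, and $N\le A^Cn$ on $[-d,t_1]$.
\item[(b)] $M\ge A^{-C}n$ on $[t_0-h,t_1]$, and $z\ge A^{-C}Bn(\cdot-d)$ on $[t_1,t_1+d]$.
\item[(c)] On $[t_1,T+4]$ we have $I\le B$, $e^{-5}L^2\le z\le B$ and $N\le e^{-2z^2/5}$.
\item[(d)] The solution is prepared at time $T$, and $\|q(T)-\phi\|\le Ce^{-T}\|q(0)-\phi\|+A^C/B$.
\item[(e)] $|N'|\le e^{-cL^4}$ on $[T-d-2,T+2]$, and $\|\p_tq\|\le A^Ce^{-T}$ on $[T-1,T+1]$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{(a)} We have $z(t)\ge L^2e^{-t}$. For $1\le t\le t_1$ we apply Lemma~\ref{lap} with $\lambda=\min(L^2e^{-t},3L)$. If $\lambda=3L$, then $E\le B^{-2}$. Otherwise $\lambda e^{-t}\le9$ and $\lambda=Le^{t_0-t}+O(1)$. In both cases
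\begin{equation}\label{En}
e^{C\lambda}E\le e^{CL}n(t).
\end{equation}
As long as $I\le1$ we may take $\Lambda=4L$, and then $N\le e^{CL}n$. By \eqref{nn}, this gives $BN\le A^{-1/2}$ up to time $t_0-h$. Starting from \eqref{prep} and advancing by steps of length $d$, we obtain $I\le A^{-1/2}$ on $[0,t_1-2h]$. This interval contains $t_0+h$. Hence $BN\le A^2$ up to time $t_0+h$, that is, $I\le A^2$ on $[0,t_1]$. Taking $\Lambda=A^3$ gives $N\le A^Cn$ on $[1,t_1]$, and \eqref{prep} gives it on $[-d,1]$.

\textbf{(b)} By (a),
\begin{equation}\label{free}
z(t)=L^2e^{-t}+O(A^{-1/2})\qquad\text{on }[0,t_1-2h].
\end{equation}
On $[t_0-h,t_1-2h]$ we have $e^{-t}\le C/L$, so \eqref{low} gives $M\ge e^{-CL}n$. Since $M$ is nondecreasing, the first claim follows from \eqref{nn}. For $t\in[t_1,t_1+d]$, \eqref{ode} gives $z(t)\ge Be^{-t}M(t-d)$. This proves the second claim, and also $z\ge A^{1/2}$ on this interval.

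\textbf{(c)} Define
\begin{equation}\label{zstar}
z_*(t)=e^{-t}\Big(L^2+B\int_{-d}^{t_1}e^{s+d}N(s)\dd s\Big).
\end{equation}
Then $z\ge z_*$ for $t\ge t_1+d$, with equality at $t_1+d$. By (a) and (b), $z_*(t)=A^{O(1)}B^{1-\kappa}e^{-t}$. Let $T_*$ solve $z_*(T_*)=L^2$. We have $z\ge e^{-5}L^2$ on $[t_1,T_*+5]$, and $I\le B$ on $[0,t_1+d]$ by (a). Applying \eqref{silent} by steps of length $d$, we get $N\le e^{-2z^2/5}$, $I\le B$ and $z\le B$ on $[t_1,T_*+5]$. In particular,
\begin{equation}\label{zz}
I+|z-z_*|\le e^{-cL^4}\qquad\text{on }[t_1+d,T_*+5].
\end{equation}
So $z$ decreases on this interval, and it takes the value $L^2$ at a unique time $T=T_*+o(1)$. This defines $T$ and proves (c).

\textbf{(d)} We use \eqref{duh} at time $T$, and we treat the first term by \eqref{m3}. For $s\le t_1$ we have $y(s)\le A^3$, so \eqref{m2} gives
\begin{equation}\label{old}
\|G_\tau(y(s))\|+\|\p_yG_\tau(y(s))\|+\|\p_\tau G_\tau(y(s))\|\le A^Ce^{-T}\qquad\text{for }\tau\ge T-t_1-1 .
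\end{equation}
These times contribute at most $A^Ce^{-T}M(t_1)\le A^C/B$. By (c) and \eqref{m1}, the times $s\ge t_1$ contribute at most $e^{-cL^4}$, because $2/5>1/4$. The bound on $N$ required in \eqref{prep} follows from (c).

\textbf{(e)} On $[T-4d-8,T+3]$ we have $I\le1$, the function $z$ decreases, and \eqref{silent} holds. We apply the three H\"older estimates of Proposition~\ref{reg} in turn, with $\Lambda=1$. Each one bounds a H\"older norm of $N$ just before time $t$ by $Ce^{-2z(t)^2/5}$. The same norm of $I$ is then at most $1$ one delay later, which allows the next estimate. Thus $|N'(t)|\le Ce^{-2z(t)^2/5}$ on $[T-d-2,T+2]$.

For $|t-T|\le1$ we write
\[
q(t)=P_tq(0)+\int_0^{T-2}N(s)G_{t-s}(y(s))\dd s+\int_0^{t-T+2}N(t-\tau)G_\tau(y(t-\tau))\dd\tau
\]
and differentiate. By \eqref{m3}, \eqref{old}, \eqref{m2} and (c), the first two terms contribute at most $A^Ce^{-T}$. By \eqref{m1} and the bounds on $N$ and $N'$, the last one contributes at most $e^{-cL^4}$.
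\end{proof}

\section{Error estimate between two cycles}\label{s4}

We define the distance between two solutions prepared at time $0$ by
\[
\omega=\|q(0)-\tilde q(0)\|+B\sup_{[-d,1]}|N-\tilde N| .
\]
By \eqref{prep}, $\omega\le3B^{-\gamma}$, so that $A^C\omega=o(1)$. We denote by $\omega'$ the distance between the two solutions after they are translated by their respective times $T$ and $\tilde T$.

\begin{proposition}\label{contr}
For large $B$ we have
\[
|T-\tilde T|\le A^C\omega,\qquad\omega'\le A^CB^{-(1-\kappa)}\omega ,
\]
and $\|p-\tilde p\|_{L^1}+|N-\tilde N|+|z-\tilde z|\le C_B\,\omega$ on $[0,T+3]$.
\end{proposition}

\begin{proof}
Let $J(t)=\omega+\sup_{[0,t]}|I-\tilde I|$. We have $J(1+d)\le2\omega$.

\textbf{(i) The estimate up to time $t_1$.} By \eqref{up}, \eqref{En} and Proposition~\ref{cycle}(a), for $1\le t\le t_1$,
\[
|N-\tilde N|(t)\le A^Cn(t)J(t),\qquad\text{hence}\qquad J(t+d)\le2\omega+A^CBn(t)J(t).
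\]
At $t=t_0-d/2$ we have $A^CBn(t)\le1/2$, so $J(t_0+d/2)\le4\omega$. Taking next $t=t_0+h$, we get $J(t_1)\le A^C\omega$ by \eqref{nn}. Therefore
\begin{equation}\label{act}
|N-\tilde N|\le A^Cn\,\omega\ \text{ on }[1,t_1],\qquad|z-\tilde z|\le A^C\omega\ \text{ on }[0,t_1].
\end{equation}

\textbf{(ii) The estimate after time $t_1$.} From \eqref{act} we get $J(t_1+d)\le B\omega$. With Proposition~\ref{cycle}(b) we also get
\[
|z-\tilde z|\le A^CBn(\cdot-d)\,\omega\le A^C\omega z\qquad\text{on }[t_1,t_1+d].
\]
Hence $|z_*-\tilde z_*|\le A^C\omega z_*$. By \eqref{zz}, it follows that $T-\tilde T=o(1)$ and that $\tilde z\sim z$ uniformly on $[t_1,T+3]$. On this interval we apply \eqref{up} with $\lambda=\min(z,\tilde z)$ and $\Lambda=2B$. We obtain $|N-\tilde N|\le e^{-2z^2/5}J$. Thus $J(T+3)\le B\omega+\frac12J(T+3)$, and
\begin{equation}\label{sil}
|N-\tilde N|\le2B\omega\,e^{-2z^2/5},\qquad|z-\tilde z|\le A^C\omega z\qquad\text{on }[t_1,T+3].
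\end{equation}
Since $(\log\tilde z)'\le-1/2$ near $T$, this gives $|T-\tilde T|\le A^C\omega$. The last claim of the proposition follows from \eqref{act}, \eqref{sil} and \eqref{L1}.

\textbf{(iii) The contraction.} By \eqref{duh} and \eqref{m3},
\[
\|q(T)-\tilde q(T)\|\le Ce^{-T}\omega+\int_0^T\Big(|N-\tilde N|\,\|G_{T-s}(y)\|+\tilde N\,\|G_{T-s}(y)-G_{T-s}(\tilde y)\|\Big)\dd s .
\]
The bound \eqref{old} also holds between $y(s)$ and $\tilde y(s)$. With \eqref{act}, it shows that the integral over $[0,t_1]$ is at most $A^Ce^{-T}\omega$. By \eqref{m1}, \eqref{sil} and Proposition~\ref{cycle}(c), the integral over $[t_1,T]$ is at most $e^{-cL^4}\omega$. Also $B|N-\tilde N|\le e^{-cL^4}\omega$ on $[T-d,T+1]$. It remains to replace $T$ by $\tilde T$ in the second solution. By Proposition~\ref{cycle}(e), this costs at most $A^Ce^{-T}|T-\tilde T|$. Since $e^{-T}\le A^CB^{-(1-\kappa)}$, the proof is complete.
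\end{proof}

\section{The periodic solution and its basin of attraction}\label{s5}

\subsection{Solutions that become prepared}

\begin{lemma}\label{entry}
Take $z(0)=0$ and let $t_*$ be as in Lemma~\ref{apriori}. There are $K_1$ and $B_0$, independent of the initial datum, such that the following holds for $B\ge B_0$. If $z(t')\ge K_1L$ for some $t'\ge t_*+d$, then the solution is prepared at some later time. For each fixed initial datum, this condition is met when $B$ is large enough.
\end{lemma}

\begin{proof}
From time $t'$ on, we have $I\le RB$ and $\|q\|\le R$. So Lemma~\ref{lap} applies from any later time origin. Fix $k\ge1$ with $e^{d/2}(1-e^{-2k})>1$, and set $K_1=4e^{k+d+1}$.

\textbf{(i) A first burst.} By \eqref{up} with $\lambda=4L$, we have $N(t)\le B^{-2}$ whenever $t\ge t'+1$ and $z(t)\ge4L$. Since $z'\ge-z$, the function $z$ first reaches the value $4e^kL$ at a finite time, which is at least $t'+d+1$. We take this time as the new origin. Then $N\le B^{-2}$ on $[-d,k]$.

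Let $s_0=k+\log4$ and $s_1=s_0+3d/4$. Suppose that $k\le t\le s_0-d/4$ and that $I\le1$ on $[0,t]$. Then \eqref{up} with $\lambda=Le^{s_0-t}$ gives
\[
N(t)\le e^{CL}B^{-e^{d/2}(1-e^{-2k})}\le1/B .
\]
By steps of length $d$, we deduce that $I\le1$ on $[0,s_1]$. Hence $z(s_1)\le e^{-3d/4}L+1$. By \eqref{low} and the choice of $k$, we get $M(s_1)\ge B^{-e^{-d}}$. Therefore $z(s_1+d)\ge cB^{2\gamma}$.

\textbf{(ii) Relaxation.} We move the origin to $s_1+d$. By \eqref{silent}, $N\le e^{-2z^2/5}$ for $t\ge1$ as long as $z\ge e^{-5}L^2$. So $z$ decays exponentially after time $1+d$, and it first reaches $L^2$ at a time $T'$ with $e^{-T'}\le CL^2B^{-2\gamma}$. Formula \eqref{duh} from time $1$, with \eqref{m1} and \eqref{m3}, gives
\[
\|q(T')-\phi\|\le Ce^{-T'}+e^{-cL^4}\le B^{-\gamma}.
\]
Moreover $N\le B^{-2}$ on $[T'-d,T'+1]$. The solution is thus prepared at time $T'$.

\textbf{(iii) Fixed initial data.} We return to the original time. If $N^0\not\equiv0$, then $z(d)/B$ is positive and independent of $B$. If $N^0\equiv0$, the solution on $[0,d]$ does not depend on $B$, and $M(d)>0$ by the first inequality in \eqref{low}, which requires no bound on $\|q(0)\|$. In both cases $z(t)\ge c_0Be^{-t}$ for $t\ge2d$, where $c_0>0$ depends on the datum but not on $B$. We take $t'=t_*+2d$.
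\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}
\textbf{(i) Existence.} Lemma~\ref{entry}, applied to one fixed datum, provides a prepared solution for all large $B$. By Proposition~\ref{cycle}, it is prepared at successive times $\theta_0<\theta_1<\cdots$. Let $\varrho=A^CB^{-(1-\kappa)}<1/2$ be the factor in Proposition~\ref{contr}. The distance between the translates by $\theta_j$ and by $\theta_{j+1}$ is at most $\varrho^j$.

By Proposition~\ref{contr}, $\theta_{j+1}-\theta_j$ tends to a limit $T_B$, and $q(\theta_j)$ converges for $\|\cdot\|$. The translates $(p,N,z)(\theta_j+\cdot)$ converge in $L^1\times\R\times\R$, uniformly on $[0,T_B+2]$. The limit $(p_B,N_B,z_B)$ takes the same values at $t$ and at $t+T_B$ for $t\in[0,1]$, so it extends periodically to $\R$. The translates then converge to it locally uniformly in time.

The limit solves \eqref{eq} and \eqref{ode} in the sense of distributions. By Proposition~\ref{reg}, $\p_vp$ converges uniformly near $V_F$, so \eqref{bc} holds. The bootstrap used for Proposition~\ref{cycle}(e), now with constants depending on $B$, shows that $N_B\in C^1(\R)$. The solution is therefore classical. It is prepared at time $0$, with return time $T_B$. By Proposition~\ref{cycle}(a)--(c), the mass of $N_B$ on $[0,T_B]$ concentrates near the single time $t_0+d$. So the solution is nonconstant and $T_B$ is its minimal period.

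Proposition~\ref{cycle}(c),(d) also gives
\begin{equation}\label{qB}
\|q_B(0)-\phi\|\le A^C/B,\qquad N_B\le e^{-cL^4}\ \text{ on }[-d,1].
\end{equation}
Letting the initial time tend to $-\infty$ in \eqref{duh}, we get
\[
q_B(t)=\phi+\int_0^\infty N_B(t-\tau)\,G_\tau(y_B(t-\tau))\dd\tau .
\]
Differentiating in $t$ and in $x$ shows that $t\mapsto p_B(t)$ is Lipschitz with values in $L^1$.

\textbf{(ii) Stability.} Consider any solution prepared at time $\theta_0=0$, at distance $\omega$ from the periodic one. By \eqref{qB}, this includes the solutions in Theorem~\ref{th1}, with the choice $z(0)=L^2$. At its $j$-th return time $\theta_j$ the distance is at most $\varrho^j\omega$, and $|\theta_{j+1}-\theta_j-T_B|\le A^C\varrho^j\omega$. Hence there is $\theta$ with $|\theta_j-jT_B-\theta|\le C_B\varrho^j\omega$ for all $j\ge0$.

For $\theta_j\le t\le\theta_{j+1}$, Proposition~\ref{contr} and the Lipschitz continuity of $(p_B,N_B)$ bound the left-hand side of \eqref{conv} by $C_B\varrho^j\omega$. Each cycle has length $(1+o(1))\log(1/\varrho)$, so $\varrho^j\le C_Be^{-t/2}$. This proves Theorem~\ref{th1}.

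\textbf{(iii) The alternative.} If the condition of Lemma~\ref{entry} is met, then (a) holds by (ii). Otherwise $z\le K_1L$ for all large times, and \eqref{ode} gives
\[
B\int_t^{t+1}N\le e\,z(t+1+d)\le eK_1L .
\]
This is (b). The last claim of Theorem~\ref{th2} is the last claim of Lemma~\ref{entry}. \qed

\section{The full expansion of the period}\label{s6}

We now evaluate the firing rate up to a factor $1+o(1)$. Let $Y$ solve $\mathrm dY=-Y\dd t+\sqrt2\dd W$, and let $\PP_f$ be its law when $Y_0$ has density $f$. The next lemma is a case of the method of Pickands and Piterbarg \cite{Pic,Pit}. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{pick}
Let $a\to\infty$, and let $y_a$ be continuous on an interval $J_a\ni t_a$. Assume that the intervals $a^2(J_a-t_a)$ are contained in $J$ and exhaust it, where $J=(-\infty,0]$ or $J=\R$. Assume that
\[
g_a(s):=a\big(y_a(t_a+s/a^2)-a\big)
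\]
converges locally uniformly to $g$, and that $g_a(s)\ge c|s|-C$. Then
\[
\PP_\phi\big(Y_t\ge y_a(t)\text{ for some }t\in J_a\big)\sim\frac{\phi(a)}a\,\EE\exp\Big(\sup_{s\in J}\big[\sqrt2W_s-|s|-g(s)\big]\Big),
\]
and the expectation is finite.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th3}]
We drop the index $B$.

\textbf{(i) Reduction to a crossing probability.} Let $t\in[t_0-h,t_1]$. All estimates in this step are uniform in $t$. By Proposition~\ref{cycle}(a),(b),
\begin{equation}\label{conc}
\int_{-d}^{t-\eta}N=o(M(t))\qquad\text{for every fixed }\eta>0 .
\end{equation}
Let $\tau$ be the first time at which $Y$ reaches $y$. For the given input $I$ the equation is linear, so we may separate the initial mass from the reinjected mass:
\[
M(t)=\PP_{q(0)}(\tau\le t)+\int_0^tN(s)\pi(s,t)\dd s .
\]
Here $\pi(s,t)$ is the probability that the diffusion with drift $-v-I$, started from $V_R$ at time $s$, reaches $V_F$ before time $t$. Since $I\ge0$, $\pi(s,t)$ tends to $0$ with $t-s$, uniformly in $B$. By \eqref{conc}, the integral is $o(M(t))$.

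Let $\mathcal A_t$ be the event that $Y\ge y$ somewhere in $[t_0-1,t]$. Then
\[
0\le\PP_{q(0)}(\tau\le t)-\PP_{q(0)}(\mathcal A_t)\le M(t_0-1)=o(M(t)).
\]
Since $e^{-t_0}\le C/L$, the explicit kernel satisfies $P_{t_0-1}\delta_{x_0}(x)\le Ce^{x_0^2/4}\phi(x)$ for $|x|\le3L$. Hence $P_{t_0-1}q(0)=(1+O(B^{-\gamma}))\phi$ on $[-3L,3L]$. Outside this interval both densities have mass $O(B^{-4})=o(M(t))$. The Markov property now gives
\begin{equation}\label{MP}
M(t)\sim\PP_\phi(\mathcal A_t).
\end{equation}

\textbf{(ii) The onset of firing.} Let $|t-t_0|\le h$. By \eqref{free}, Lemma~\ref{pick} applies with $t_a=t$, $a=y(t)\sim L$, $J=(-\infty,0]$ and $g(s)=|s|$. The supremum of $\sqrt2W_s-2|s|$ over $J$ is exponentially distributed with rate $2$, so the expectation equals $2$. Since $2B\phi(L)=1$, we obtain, uniformly in such $t$,
\begin{equation}\label{onset}
BM(t)\sim\frac{\phi(y(t))}{L\,\phi(L)}=\frac1L\exp\big((1+o(1))L^2(t-t_0)+o(1)\big).
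\end{equation}

\textbf{(iii) The turning point.} For $|t-t_0-d|\le h$, \eqref{ode} and \eqref{conc} give $z(t)-L^2e^{-t}\sim BM(t-d)$. We apply Lemma~\ref{pick} with $a=\ell$, $t_a=t_0+d$ and $J_a=[t_0-1,t_1]$. For $t=t_a+s/\ell^2$ we have
\[
g_a(s)=\ell(\ell-V_F)\big(e^{-s/\ell^2}-1\big)+\ell\big(z(t)-L^2e^{-t}\big).
\]
By \eqref{onset} and $\ell\sim e^{-d}L$, this converges locally uniformly to $-s+e^{-d}\exp(e^{2d}s)$. It is at least $|s|/2$ for $s\le0$, and at least $ce^s-2s$ for $s\ge0$. So $\mathcal H$ is finite, and \eqref{MP} gives $M(t_1)\sim\mathcal H\phi(\ell)/\ell$. By Proposition~\ref{cycle}(c), $m_B\sim M(t_1)$. This proves \eqref{mass}.

\textbf{(iv) The profile and the period.} For $0\le t\le T$, \eqref{duh} gives $\|q(t)-\phi\|_{L^1}\le\|q(0)-\phi\|+2m_B$. With \eqref{qB}, this proves \eqref{gauss}. Finally, \eqref{zstar} and \eqref{conc} give $L^2e^{T}\sim Be^{t_0+2d}M(t_1)$. Therefore
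\[
e^T\sim\frac{e^{2d}}{L}\,\frac{\mathcal H\,\phi(\ell)}{2\ell\,\phi(L)}\sim\frac{\mathcal He^{3d}}{2L^2}\,e^{(L^2-\ell^2)/2},
\]
which is \eqref{period}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{pick}}\label{app}

\textbf{(i) A bounded window.} We condition on $Y_{t_a}=a-\xi/a$. The density of $\xi$ is $a^{-1}\phi(a)\,e^{\xi-\xi^2/(2a^2)}$. The stationary process is reversible. Hence, given $\xi$, the process $a(Y_{t_a+s/a^2}-a)$ has the law of
\[
-a^2\big(1-e^{-|s|/a^2}\big)-\xi e^{-|s|/a^2}+e^{-|s|/a^2}\,W\big(\operatorname{sgn}(s)\,a^2(e^{2|s|/a^2}-1)\big).
\]
Fix $S>0$. On $|s|\le S$ this converges uniformly to $-|s|-\xi+W(2s)$. The conditional probability that it reaches $g_a$ in this window is at most $C_Se^{-c_S\xi_+^2}$. Let $X_S$ be the supremum of $\sqrt2W_s-|s|-g(s)$ over $J\cap[-S,S]$. By dominated convergence, the probability of a crossing in the window is equivalent to
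\[
\frac{\phi(a)}a\int_\R e^\xi\,\PP(X_S>\xi)\dd\xi=\frac{\phi(a)}a\,\EE e^{X_S}.
\]
The same computation with a constant barrier gives, for all large $a'$,
\begin{equation}\label{block}
\PP_\phi\Big(\sup_{[0,\,1/a'^2]}Y\ge a'\Big)\le C\,\frac{\phi(a')}{a'} .
\end{equation}

\textbf{(ii) The remaining times.} We cut $\{|s|>S\}$ into unit intervals indexed by integers $j$. On the $j$-th interval the barrier is at least $a'=a+b_j/a$, where $b_j=c|j|-C$ is positive if $S$ is large. We cover the corresponding time interval by $\lceil a'^2/a^2\rceil$ intervals of length $1/a'^2$. By \eqref{block}, a crossing occurs there with probability at most $C(1+b_j)e^{-b_j}\phi(a)/a$.

The sum over $j$, divided by $\phi(a)/a$, tends to $0$ as $S\to\infty$, uniformly in $a$. Hence $\EE e^{X_S}$ is bounded in $S$, and the lemma follows by monotone convergence. \qed

\end{document}
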